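# The sharp-interface limit of two-phase membranes at arbitrary energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the phase-field approximation of the Jülicher–Lipowsky energy of two-phase membranes, with no symmetry or smallness assumption. If the genus is unrestricted, the limit is not the Jülicher–Lipowsky energy. Overlapping sheets exchange mean curvature through microscopic necks, and a new explicit energy appears. If the genus is fixed, the Γ-limit is the relaxed Jülicher–Lipowsky energy. For equal Gaussian moduli, we prove that its minimizers with prescribed areas and volume are $C^{1,1}$ surfaces with smooth phase boundaries, away from finitely many points.

## 1. Introduction

### 1.1 The model

Let $W:\mathbb R\to[0,\infty)$ be continuous, with $W^{-1}(0)=\{0,1\}$ and $\liminf_{|t|\to\infty}W(t)>0$. Write $\bar t$ for the truncation of $t$ to $[0,1]$, and put
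$$\sigma=2\int_0^1\sqrt W,\qquad \omega(t)=\frac2\sigma\int_0^{\bar t}\sqrt W .$$
The bending modulus $a$, Gaussian modulus $b$ and spontaneous curvature $c$ are bounded continuous functions on $\mathbb R$. We write $a_j=a(j)$ and $c_j=c(j)$. We assume $a\ge\kappa$ and $-4(a-\kappa)\le b\le0$ for some $\kappa>0$. For symmetric $2\times2$ matrices $A$, set
$$B(t,A)=a(t)(\operatorname{tr}A-c(t))^2+b(t)\det A,\qquad Q_t(A)=a(t)(\operatorname{tr}A)^2+b(t)\det A .$$
Then $Q_t(A)\ge\kappa(\operatorname{tr}A)^2$ and $B\ge\frac\kappa2(\operatorname{tr}A)^2-C$.

A *membrane* is a smooth immersion $f$ of a closed oriented surface into $\mathbb R^3$. It has normal $\nu$, area measure $\mu$, shape operator $A$ and mean curvature $H=\operatorname{tr}A$, with $\Delta f=H\nu$. For a smooth function $u$ and a smooth region $\Omega$ on the surface, define
$$E_\varepsilon(f,u)=\int \Big(B(u,A)+\varepsilon|\nabla u|^2+\frac{W(u)}\varepsilon\Big)d\mu,\qquad E_0(f,\Omega)=\int B(1_\Omega,A)\,d\mu+\sigma\operatorname{Len}(f,\Omega),$$
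where $\operatorname{Len}(f,\Omega)$ is the length of $f|_{\partial\Omega}$. Thus $E_0$ is the Jülicher–Lipowsky energy [JL]. On a fixed surface, the case $b=0$ covers equal Gaussian moduli, by Gauss–Bonnet.

The *state* of $(f,u)$ is the measure $[f,u]=(f,\nu,\bar u)_\#\mu$ on $\mathbb R^3\times S^2\times[0,1]$. We write $[f,\Omega]=[f,1_\Omega]$. States converge if they do so against bounded continuous functions. This convergence is metrizable.

Given a class $\mathcal A$ of membranes, regard $E_\varepsilon$ as a functional on states by taking the infimum over representatives with $f\in\mathcal A$. The relaxed sharp energy is
$$\overline E^{\mathcal A}(\mathbf V)=\inf\{\liminf E_0(f_k,\Omega_k): f_k\in\mathcal A,\ [f_k,\Omega_k]\to\mathbf V\}.$$
The Modica–Mortola construction [Mo] on a fixed smooth surface turns any sharp sequence into a diffuse one with the same limit state and limit energy. In particular,
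$$\Gamma\text{-}\limsup_{\varepsilon\to0}E_\varepsilon\le\overline E^{\mathcal A}.\tag{1}$$

### 1.2 Previous results

The limit $E_\varepsilon\to E_0$ was derived formally by Elliott and Stinner [ES]. Γ-convergence is known for rotationally symmetric surfaces (Helmers [Hel]) and for a small-deformation model near the sphere [EHS].

For general surfaces, Olbermann and Röger [OR] proved compactness and a lower bound when $b=c=0$ and the bending energy stays below the Li–Yau threshold. In our normalization this threshold is $32\pi\min(a_0,a_1)$, and it forces multiplicity one. They left the upper bound on nonsmooth surfaces open. Lledos, Marziani and Olbermann [LMO] proved analogous results for two coupled phase fields. Already for one phase, Große-Brauckmann [GB] showed that the energy is not lower semicontinuous when $c\neq0$.

Sharp-interface minimizers exist in the axisymmetric class [CMV] and among curvature varifolds [BLS]. Regularity is known for one phase; see Mondino and Scharrer [MS]. For two phases, Eichmann [Ei] derived the matching condition at the interface under regularity assumptions. He noted that the regularity of the minimizer and of its contact line is open.

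### 1.3 Unrestricted topology

An oriented integral varifold is a finite measure $(\theta^+\delta_n+\theta^-\delta_{-n})\mathcal H^2\llcorner M$ on $\mathbb R^3\times S^2$. Here $M$ is rectifiable, $n$ is a unit normal, and $\theta^\pm$ take values in $\mathbb N_0$. A *two-phase varifold* is a state $\mathbf V=V_0\otimes\delta_0+V_1\otimes\delta_1$ such that:

- $V_0,V_1$ are oriented integral varifolds, with associated currents $T_0,T_1$;
- $V=V_0+V_1$ has mean curvature $\mathbf H\in L^2(\|V\|)$, and $\partial(T_0+T_1)=0$;
- the first variation $\delta V_1$ and the boundary $\partial T_1$ are finite measures.

Represent both varifolds on the same $(M,n)$, and put
$$\theta_j=\theta_j^++\theta_j^-,\qquad H=\mathbf H\cdot n,\qquad m_j=H-c_j\frac{\theta_j^+-\theta_j^-}{\theta_j},$$
with $m_j=0$ where $\theta_j=0$. Let $L$ be the least measure dominating both $\|\partial T_1\|$ and the part of $|\delta V_1|$ singular to $\|V\|$. Define
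$$\mathcal F(\mathbf V)=\int_M g\,d\mathcal H^2+\sigma L(\mathbb R^3),$$
$$g=a_0\theta_0m_0^2+a_1\theta_1m_1^2-\frac{\theta_0\theta_1}{a_0\theta_1+a_1\theta_0}\Big(|a_1m_1-a_0m_0|-\frac\sigma2\Big)_+^2 .$$
Completing the square gives
$$g=\min_{p\in\mathbb R}\Big\{a_0\theta_0\Big(m_0-\frac p{\theta_0}\Big)^2+a_1\theta_1\Big(m_1+\frac p{\theta_1}\Big)^2+\sigma|p|\Big\}.\tag{2}$$
If a phase is absent, its term in (2) is dropped and $p=0$.

**Theorem A.** *Let $b=0$, and let $\mathcal A$ be the class of all membranes.*

1. *If $\varepsilon_k\to0$, $[f_k,u_k]\to\mathbf V$ and the energies are bounded, then $\mathbf V$ is a two-phase varifold and $\mathcal F(\mathbf V)\le\liminf E_{\varepsilon_k}(f_k,u_k)$.*
2. *Let $\mathbf V$ be a two-phase varifold carried by a smooth closed connected embedded surface $S$. Then $N_\pm=\theta_0^\pm+\theta_1^\pm$ are constant. If $N_+N_->0$ or $N_++N_-=1$, then*
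$$\Gamma\text{-}\lim E_\varepsilon(\mathbf V)=\overline E^{\mathcal A}(\mathbf V)=\mathcal F(\mathbf V).$$
3. *Let $c=0$, and let $\mathbf V$ consist of two oppositely oriented copies of a sphere of radius $R$, one in each phase. Then there is a recovery sequence of embedded surfaces, and*
$$\mathcal F(\mathbf V)=16\pi(a_0+a_1)-\frac{\pi\,(4|a_1-a_0|-\sigma R)_+^2}{a_0+a_1}.$$

Sequences of bounded area in a fixed ball always subconverge. The orientation condition in (2) of the theorem holds for nonzero limits of boundaries of domains, because these have $|N_+-N_-|\le1$.

The last term of $g$ is a new effect. When the bending moments $a_jm_j$ differ by more than $\sigma/2$, it pays to join the sheets by many small catenoids whose waists are phase boundaries. In part 3, small spheres therefore have less energy than the Jülicher–Lipowsky value $16\pi(a_0+a_1)$. Taking $a_1/a_0$ close to $1$ shows that the factor $32\pi$ in [OR] cannot be increased, even if sheets are counted with multiplicity.

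For one phase, the theorem identifies the relaxed Helfrich energy of these multiple surfaces. It is $\int_S aN(H-c(N_+-N_-)/N)^2$, where $N=N_++N_-$.

### 1.4 Fixed topology

Let $\Sigma$ be a closed connected oriented surface. Write $\overline E^\Sigma$ for the relaxed energy in the class of its immersions.

A *weak immersion* is a map $F$ that is locally in $W^{2,2}\cap W^{1,\infty}$, with $DF$ locally uniformly injective. A *bubbled surface* is a bounded conformal weak immersion of $\Sigma'\setminus P$ with $\int(1+|A|^2)d\mu<\infty$. Here $\Sigma'$ is a closed Riemann surface, possibly disconnected or empty, and $P$ is finite. The energy $E_0$ extends to these maps and to sets of locally finite perimeter (Section 4).

**Theorem B.** *The functionals $E_\varepsilon$ Γ-converge to $\overline E^{\mathcal A}$ at every state, in each of the following cases:*

- *(a) $\mathcal A$ is the class of immersions of $\Sigma$, and $Q_t\ge Q_0$ for all $t$;*
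- *(b) $\mathcal A$ is arbitrary, and $Q_t\ge(1-\omega(t))Q_0+\omega(t)Q_1$ for all $t$.*

*Every state with $\overline E^\Sigma(\mathbf V)<\infty$ equals $[F,\Omega]$ for a bubbled surface with $E_0(F,\Omega)\le\overline E^\Sigma(\mathbf V)$. If $F$ is an injective weak immersion of $\Sigma$ and $\Omega$ has finite perimeter, then $\overline E^\Sigma([F,\Omega])=E_0(F,\Omega)$.*

After labelling the softer phase $0$, case (a) includes all the interpolations in [OR]. Case (b) allows, for example, embedded surfaces with prescribed isotopy class, area and volume. For $W=t^2(1-t)^2$ it includes the cubic interpolation $3t^2-2t^3$.

By Rupp and Scharrer [RS, Theorems 1.2 and 1.3], the limit surfaces in [OR, Theorem 2] are injective weak immersions. So Theorem B also supplies the upper bound there, with the interface measured by $\operatorname{Len}$.

Let $J(\mathbf V)=\int(1-t,\ t,\ -\tfrac13x\cdot\nu)\,d\mathbf V$ record the two phase areas and the volume.

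**Theorem C.** *Let $b=0$. Let $J_*$ be the value of $J$ at some two-phase immersion of $\Sigma$ in which both phases have positive area.*

1. *$\overline E^\Sigma$ attains its minimum on $\{J=J_*\}$. Assume the condition on $Q_t$ in (a) or (b), and impose $J=J_*$ on the diffuse problem on $\Sigma$ up to a tolerance that tends to zero slowly enough. Then the diffuse infima converge to this minimum, and almost minimizers subconverge to minimizers after translation.*
2. *Every minimizer equals $[F,\Omega]$ for a bubbled surface with the following properties on $\Sigma'\setminus P$. The map $F$ is locally $C^{1,1}$. The boundary $\partial\Omega$ is a properly embedded $C^\infty$ one-manifold. The map $F$ is $C^\infty$ up to $\partial\Omega$ from each side. Unless $H$ is locally constant, its one-sided values $H_0,H_1$ satisfy*
$$a_0(H_0-c_0)=a_1(H_1-c_1)\quad\text{on }\partial\Omega.\tag{3}$$

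Condition (3) generally forces $H$ to jump, so $C^{1,1}$ is the natural regularity.

**Scope.** We do not claim that $\mathcal F$ is sharp at singular varifolds. The recovery surfaces in Theorem A(2) are in general only immersed. Theorem C assumes equal Gaussian moduli, and concerns the fixed-genus problem rather than the varifold class of [BLS].

## 2. The lower bound: Theorem A(1)

We use two results on varifolds.

- **Compactness** [Hu, Theorem 3.1]. Limits of oriented integral varifolds with bounded mass, first variation and boundary mass are oriented integral varifolds.
- **Locality** [Me, Theorem 4.8]. An integral varifold of locally bounded first variation is almost covered by countably many $C^2$ submanifolds, and its mean curvature agrees almost everywhere with theirs. Hence two such varifolds have the same mean curvature almost everywhere on their overlap.

Pass to a subsequence realizing the lower limit. The areas, the integrals $\int H_k^2d\mu_k$ and the Modica–Mortola terms are bounded. In particular,
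$$\mu_k\{\operatorname{dist}(u_k,\{0,1\})>\delta\}\le C_\delta\,\varepsilon_k\qquad(\delta>0).\tag{4}$$
Thus $\mathbf V=V_0\otimes\delta_0+V_1\otimes\delta_1$. For every $t\in(0,1)$, the oriented varifolds of $\{u_k>t\}$ and $\{u_k\le t\}$ converge to $V_1$ and $V_0$ respectively. We call these two sets, for $t=1/2$, phase 1 and phase 0.

Almost every $t$ is a regular value of all $u_k$. Let $\ell_k^t$ be the image in $\mathbb R^3$ of the length measure on $\{u_k=t\}$. Passing to a subsequence, let $\Lambda$ be the weak\* limit of the images of $(\varepsilon_k|\nabla u_k|^2+W(u_k)/\varepsilon_k)\mu_k$. The coarea formula and Fatou's lemma give
$$\sigma\int_0^1\liminf_k\ell_k^t(\varphi)\,d\omega(t)\le\Lambda(\varphi)\qquad(0\le\varphi\in C_c(\mathbb R^3)).\tag{5}$$
For the same reason, the left side is finite for $\varphi=1$. So for some $t$, the lengths are bounded along a subsequence. By the divergence theorem, Stokes' theorem and compactness, $V_0$ and $V_1$ are oriented integral varifolds with finite $\delta V_j$ and $\partial T_j$. Clearly $\partial(T_0+T_1)=0$.

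By the $L^2$ bound, we may assume that the image of $H_k\nu_k\mu_k$, restricted to phase $j$, converges to $h_j\|V_j\|$ with $h_j\in L^2(\|V_j\|)$. By (4) and Cauchy–Schwarz, the threshold $1/2$ may be replaced here by any $t\in(0,1)$. It follows that $\delta V=-h_0\|V_0\|-h_1\|V_1\|$. Hence $\mathbf V$ is a two-phase varifold, and we may define
$$p:=\theta_1(h_1-\mathbf H)\cdot n=-\theta_0(h_0-\mathbf H)\cdot n .$$
Note that $p=0$ where a phase is absent.

Put $R=\delta V_1+h_1\|V_1\|$. The divergence theorem on $\{u_k>t\}$ gives $|R(X)|\le\liminf_k\ell_k^t(|X|)$ for $X\in C_c^1$ and almost every $t$. So (5) yields $\sigma|R|\le\Lambda$. Stokes' theorem gives $\sigma\|\partial T_1\|\le\Lambda$ in the same way.

The absolutely continuous part of $\delta V_1$ with respect to $\|V\|$ is $-\mathbf H\|V_1\|$. On $\{\theta_1>0\}$, this is locality for $V_1$ and $V$. On $\{\theta_0>0\}$, it follows from locality for $V_0$ and $V$, because $\delta V_1=\delta V-\delta V_0$. The absolutely continuous part of $R$ is therefore $\theta_1(h_1-\mathbf H)\mathcal H^2\llcorner M$. By boundary rectifiability, $\|\partial T_1\|$ is singular to $\|V\|$. Consequently
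$$\Lambda(\mathbb R^3)\ge\sigma L(\mathbb R^3)+\sigma\int_M|p|\,d\mathcal H^2.\tag{6}$$

By (4), the image of $\sqrt{a(u_k)}\,(H_k-c(u_k))\nu_k\mu_k$, restricted to phase $j$, converges to
$$\sqrt{a_j}\Big(h_j-c_j\frac{\theta_j^+-\theta_j^-}{\theta_j}n\Big)\|V_j\|.$$
The $L^2$ norm of the density is lower semicontinuous under this convergence. Keeping only normal components, we get
$$\liminf\int B(u_k,A_k)\,d\mu_k\ge\int_M a_0\theta_0\Big(m_0-\frac p{\theta_0}\Big)^2+a_1\theta_1\Big(m_1+\frac p{\theta_1}\Big)^2d\mathcal H^2 .$$
Adding (6) and using (2) proves Theorem A(1). ∎

## 3. Necks: Theorem A(2) and A(3)

By (1) and Section 2, it suffices to prove $\overline E^{\mathcal A}(\mathbf V)\le\mathcal F(\mathbf V)$. The idea of matching catenoids to Green functions comes from doubling constructions such as [Ka].

**Step 1: reduction to sheets.** Let $n$ be a smooth unit normal of $S$. By locality, $\mathbf H=Hn$ is the mean curvature vector of $S$. Testing $\delta V$ with tangential fields shows that $N_++N_-$ is constant. The identity $\partial(T_0+T_1)=0$ shows that $N_+-N_-$ is constant.

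The same tests show that $\theta_1^+\pm\theta_1^-\in BV(S)$, and that the variation measures of these two functions are the two measures defining $L$. The functions are integer-valued, and $\max(|x+y|,|x-y|)=|x|+|y|$. Hence $L=|D\theta_1^+|+|D\theta_1^-|$.

Decompose $\theta_1^\pm$ into superlevel sets. This represents $\mathbf V$ by $N=N_++N_-$ copies of $S$, called sheets. Sheet $i$ has normal $s_in$, with $s_i=\pm1$, and a phase-one region $\Omega_i$. Moreover $L(\mathbb R^3)=\sum_i\operatorname{Per}(\Omega_i)$. By approximation in area and perimeter, it suffices to prove, for smooth $\Omega_i$, that
$$\overline E^{\mathcal A}(\mathbf V)\le\int_Sg+\sigma\sum_i\operatorname{Per}(\Omega_i).\tag{7}$$
This is trivial for $N=1$, so assume $N_+N_->0$.

**Step 2: a forest of forces.** Fix a point of $S$, and let $j(i)$ be the phase of sheet $i$ there. We claim that there is a directed forest on $\{1,\dots,N\}$, whose edges $e$ join sheets of opposite signs and carry weights $p_e>0$, such that
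$$\sum_i a_{j(i)}\Big(H-\sum_e\iota_{ie}p_e-s_ic_{j(i)}\Big)^2+\sigma\sum_{e\text{ mixed}}p_e\le g.\tag{8}$$
Here $\iota_{ie}$ is $1$ at the tail of $e$, $-1$ at its head, and $0$ otherwise. An edge is *mixed* if it joins different phases.

Let $p$ be optimal in (2). Set $h_i=s_ic_1+m_1+p/\theta_1$ in phase 1, and $h_i=s_ic_0+m_0-p/\theta_0$ in phase 0. The numbers $h_i-H$ sum to $p$ over phase 1 and to $-p$ over phase 0. It suffices to find a flow with net inflow $h_i-H$ at $i$ and total mixed weight at most $|p|$.

If both phases are present, then for some sign $s$, phase 1 contains sheets of sign $s$ and phase 0 contains sheets of sign $-s$. Divide the flow $p$ equally among all these pairs. The remaining demands sum to zero within each phase. They vanish in a phase with only one sign. In a phase with both signs, they can be routed within that phase. If only one phase is present, it has both signs and the same routing applies.

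If the support of the flow contains a cycle, add a multiple of the circulation around it. The mixed weight is a nonnegative affine function of this multiple until some edge vanishes. So we can remove an edge without increasing the mixed weight. Repeating gives a forest and proves (8). The weights are at most $\sum_i|h_i-H|$, hence uniformly bounded on $S$.

**Step 3: Green functions.** Fix $\delta>0$. Given a forest, choose distinct points $y_e\in(\frac14,\frac34)^2$. There are disjoint discs $B_{2\rho}(y_e)\subset(\frac14,\frac34)^2$ and $\mathbb Z^2$-periodic functions $G_e$, smooth off $y_e+\mathbb Z^2$, such that:

- $G_e-\frac1{2\pi}\log|y-y_e|$ is constant on $B_{2\rho}(y_e)$;
- $G_e$ is constant on each of the other discs;
- $\|\Delta G_e+1\|_{L^2((0,1)^2\setminus\{y_e\})}\le\delta$.

To see this, start from the periodic solution of $\Delta G=\delta_{y_e}-1$. It is enough to know that a smooth function $\psi$ can be made constant near $0$ by an arbitrarily small change in $W^{2,2}$. Take a cutoff $\chi$ equal to $1$ on $B_{r^2}$ and supported in $B_r$, with $|D^m\chi|\le C|y|^{-m}/|\log r|$ for $m=1,2$. Then $\|\chi(\psi-\psi(0))\|_{W^{2,2}}^2\le C/|\log r|$, as required.

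**Step 4: a flat model.** Use positively oriented isothermal charts $X$ of $S$, with metric $\lambda^2|dx|^2$. Choose finitely many disjoint closed coordinate squares $U$ that avoid all $\partial\Omega_i$ and cover $S$ up to area $\delta$. Take them so small that $H$ and $\log\lambda$ oscillate by at most $\delta$ on each. Choose cutoffs $0\le\eta_U\le1$, equal to $1$ on $U$, with disjoint supports that lie in the charts and avoid all $\partial\Omega_i$.

Fix $U=[0,l]^2$. Take the forest at its centre $x_U$, and put $q_e=\lambda(x_U)p_e$. Let $d=l/k$ with $k\to\infty$, and put $\tau_e=q_ed^2/2\pi$. Constants in this step may depend on $\delta$, but not on $d$.

Choose $0\le\zeta\le1$, compactly supported in the interior of $U$, equal to $1$ at distance at least $d/4$ from $\partial U$, with $|D^m\zeta|\le Cd^{-m}$. Define
$$w_i(x)=\zeta(x)\sum_e\iota_{ie}\,q_ed^2G_e(x/d)+z_i\eta_U(x),$$
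where the constants $z_i$ are chosen as follows.

Let $e$ have tail $i$ and head $i'$. Let $x_*\in U\cap d(y_e+\mathbb Z^2)$ and $r=|x-x_*|$. On $\{r<2\rho d\}$, the functions $w_i-\tau_e\log r$ and $w_{i'}+\tau_e\log r$ are constants independent of $x_*$. Since a forest has no cycles, we can choose $z_i=O(d^2|\log d|)$ so that, for every edge, on these discs,
$$w_i=\bar z_e+\tau_e\log(2r/\tau_e),\qquad w_{i'}=\bar z_e-\tau_e\log(2r/\tau_e)$$
for some $\bar z_e$.

Over $\{r\le\rho d\}$, replace these two graphs by the catenoid $r=\tau_e\cosh((z-\bar z_e)/\tau_e)$. Interpolate with a cutoff on $\{\rho d\le r\le2\rho d\}$. On that annulus, the $m$-th derivatives of $\tau_e(\operatorname{arcosh}(r/\tau_e)-\log(2r/\tau_e))$ are $O(d^{4-m})$. So the interpolation changes second derivatives by $O(d^2)$.

We obtain a smooth immersed surface, which the waists cut into $N$ sheets. The orientations $s_i$ match across the necks, because $s_i=-s_{i'}$. Off the catenoids, $|Dw_i|\le Cd$ and $|D^2w_i|\le C$. Each of the $O(d^{-2})$ catenoids has $\int|A|^2\le8\pi$. Hence the height $z$ satisfies
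$$|z|\le Cd^2|\log d|,\qquad\int z^2|A|^2\le Cd^2|\log d|^2\to0.\tag{9}$$
The parts over the discs $\{r\le d^{3/2}\}$ have total area $O(d)$. Elsewhere the slopes tend to zero uniformly.

The mean curvature vanishes on the catenoids. Elsewhere, with respect to the upward normal, it equals $\Delta w_i+o(1)$. The set $U\cap\{\zeta\ne1\}$ has area $O(d)$. By Step 3 and periodicity, the mean curvature $H_i^{\rm flat}$ of sheet $i$ therefore satisfies
$$\limsup_{d\to0}\Big\|H_i^{\rm flat}+1_U\sum_e\iota_{ie}q_e\Big\|_{L^2}\le\delta\,|U|^{1/2}\sum_eq_e.\tag{10}$$

**Step 5: transfer to $S$.** Map each model by
$$\Psi(x,z)=X(x)+z\lambda(x)\,n(X(x)).$$
Outside the supports of the $\eta_U$, keep the $N$ copies of $S$. This gives a membrane. Give each sheet its original phase, so that the new phase boundaries are the waists of the mixed necks. The states converge to $\mathbf V$.

For an immersion $f$ we have $D^2(\Psi\circ f)=D\Psi\,D^2f+D^2\Psi(Df,Df)$. Also, $D\Psi(x,0)$ is $\lambda$ times an orthogonal map. So the mean curvature of the image is
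$$\lambda^{-1}H^{\rm flat}+\beta(x,z,\nu)+O(|z||A|),$$
where $\nu$ and $A$ refer to the flat model and $\beta$ is bounded and continuous. Applying this to the plane $z=0$ shows that $\beta(x,0,e_3)=H(X(x))$.

We now use (9), (10) and the fact that $\lambda^{-1}q_e=p_e+O(\delta)$ on $U$. They show that the mean curvature of sheet $i$, oriented by $n$, equals $H-\sum_e\iota_{ie}p_e$ over each square and $H$ elsewhere, up to a total $L^2$ error $C\delta+o(1)$. Here $C$ is independent of $\delta$.

The waists belonging to $e$ have total length
$$\sum_{x_*}2\pi\tau_e(\lambda(x_*)+o(1))\longrightarrow\int_Uq_e\lambda\,dx=(p_e+O(\delta))\,\mathcal H^2(X(U)).$$
By (8), the upper limit of $E_0$ is at most the right side of (7) plus $C\delta$. Letting $\delta\to0$ proves Theorem A(2).

**Step 6: the doubled sphere.** The value of $\mathcal F$ follows from $|H|=2/R$ and $L=0$. If the optimal $p$ is zero, use two concentric spheres.

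Otherwise the forest is the same single edge on every square, say from sheet 1 to sheet 2. Choose $z_2=-z_1$. Then $w_2=-w_1$ and $z_1=\tau_e|\log d|+O(d^2)$. So for small $d$, the first sheet has positive height over $U$, except at the waists. Off the squares its height is nonnegative.

Displace the two sheets further by $\pm k^{-2}(1-\sum_U\eta_U)n$. This displacement vanishes over the squares and tends to zero in $C^2$. The sheets are now normal graphs on opposite sides of $S$ that meet only along the waists. The surface is embedded, which proves Theorem A(3). ∎

## 4. Fixed topology: Theorem B

### 4.1 Tools

If $F$ is a weak immersion, then $DF\in W^{1,2}_{\rm loc}$ has Lebesgue points $\mathcal H^1$-almost everywhere. With this representative, and with $\tau$ the unit tangent of the reduced boundary, put
$$\operatorname{Len}(F,\Omega)=\int_{\partial^*\Omega}|DF\,\tau|\,d\mathcal H^1 .$$
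This is the length of $F(\partial^*\Omega)$ counted with multiplicity, and it defines $E_0(F,\Omega)$. Mollifying $F$ in Stokes' formula shows that, in any open set $O$,
$$\operatorname{Len}(F,\Omega;O)=\sup\Big\{\int_\Omega\sum_i d\varphi^i\wedge dF^i:\ \varphi\in C^1_c(O;\mathbb R^3),\ |\varphi|\le1\Big\}.\tag{11}$$

**Lemma 1.** *If $F$ is a weak immersion of $\Sigma$ and $\Omega$ has finite perimeter, then $\overline E^\Sigma([F,\Omega])\le E_0(F,\Omega)$.*

*Proof.* We use the Schoen–Uhlenbeck mollification argument. Mollify $F$ in charts and patch with a partition of unity. The resulting maps $F_r$ converge to $F$ in $W^{2,2}$. Also $DF_r\to DF$ boundedly and $\mathcal H^1$-almost everywhere.

By Poincaré's inequality, the mean oscillation of $DF$ on a disc is at most a constant times the $L^2$ norm of $D^2F$ on that disc. This is uniformly small on small discs. Thus $DF_r(x)$ is uniformly close to values of $DF$ near $x$, and the $F_r$ are uniformly nondegenerate immersions. It follows that $E_0(F_r,\Omega)\to E_0(F,\Omega)$, and that the states converge. For fixed $r$, approximate $\Omega$ in area and perimeter by smooth regions. ∎

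**Gluing along circles.** Let $S^1\subset\mathbb R^2$ be the unit circle. The trace map $H^{9/4}(\mathbb R^2)\to H^{7/4}(S^1)\times H^{3/4}(S^1)$ has a bounded right inverse, and $H^{9/4}\subset C^1\cap W^{2,2}$. So given traces $(v,\partial_rv)$ are attained by a map $\xi$, supported in a prescribed neighbourhood of the circle, with
$$\|\xi\|_{C^1}+\|\xi\|_{W^{2,2}}\le C\big(\|v\|_{H^{7/4}(S^1)}+\|\partial_rv\|_{H^{3/4}(S^1)}\big).\tag{12}$$
Two $W^{2,2}$ maps with the same traces glue to a $W^{2,2}$ map. On almost every circle with a given centre, the traces of $v\in W^{2,2}$ lie in $H^2\times H^1$. Their squared norm is controlled by the integral of $|v|^2+|Dv|^2+|D^2v|^2$ over that circle.

**Bubbling.** We use the theorem of Chen and Li [CL, Theorem 1 and the description of convergence following it], together with the bounds on conformal factors from Hélein's convergence theorem [Hé, Theorem 5.1.1].

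> Let $f_k$ be immersions of $\Sigma$ that meet a fixed ball. Suppose that $\int H_k^2d\mu_k$ is bounded, and that the areas are bounded and bounded away from zero. Along a subsequence, there are a bubbled surface $F:\Sigma'\setminus P\to\mathbb R^3$ and orientation-preserving smooth embeddings $\phi_k$ into $\Sigma$, defined on an exhaustion of $\Sigma'\setminus P$, with the following properties. On compact sets, $F_k=f_k\circ\phi_k\rightharpoonup F$ in $W^{2,2}$, and $DF_k$ is uniformly bounded and uniformly injective. The area of $f_k$ converges to the area of $F$.

### 4.2 A replacement principle

**Proposition 2.** *Let $f_k$ be immersions of $\Sigma$. Suppose that $\varepsilon_k\to0$, $[f_k,u_k]\to\mathbf V$ and $E_{\varepsilon_k}(f_k,u_k)\to m<\infty$. Then $\mathbf V=[F,\Omega]$ for a bubbled surface with $E_0(F,\Omega)\le m$.*

*Suppose also that $Q_t\ge Q_0$ for all $t$. Let $\tilde F$ be a weak immersion of $\Sigma'\setminus P$, and let $\tilde\Omega$ have locally finite perimeter. If $(\tilde F,\tilde\Omega)$ agrees with $(F,\Omega)$ near $P$, then*
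$$\overline E^\Sigma([\tilde F,\tilde\Omega])\le m+E_0(\tilde F,\tilde\Omega)-E_0(F,\Omega).\tag{13}$$

*Proof.* If $\mathbf V=0$, take $\Sigma'=\emptyset$ in what follows. Otherwise apply the bubbling theorem.

Put $v_k=\omega(u_k\circ\phi_k)$. The Modica–Mortola density dominates $\sigma|\nabla v_k|$, so the $v_k$ are locally bounded in $BV$. By (4), along a subsequence, both $v_k$ and $u_k\circ\phi_k$ converge almost everywhere to some $1_\Omega$. For $\varphi$ as in (11),
$$\int_\Omega\sum_id\varphi^i\wedge dF^i=-\lim_k\int\sum_i\varphi^i\,dv_k\wedge dF_k^i\le\liminf_k\int_O|\nabla v_k|\,d\mu_{F_k}.$$
Here the gradient is taken in the metric of $F_k$. This gives the lower bound for the length.

In coordinates, the bending integrand is a polynomial of degree two in $D^2F_k$ with nonnegative quadratic part. After passing to a subsequence, its coefficients converge boundedly and almost everywhere. Its integral is therefore lower semicontinuous. So for every smooth compact $K\subset\Sigma'\setminus P$,
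$$E_0(F,\Omega;\operatorname{int}K)\le\liminf E_{\varepsilon_k}(f_k,u_k;\phi_k(K)).\tag{14}$$
The area of $R_k=\Sigma\setminus\phi_k(K)$ tends to $\mu_F(\Sigma'\setminus K)$, and $B\ge-C$. Letting $K$ exhaust $\Sigma'\setminus P$ proves the first assertion.

For (13), fix $\delta\in(0,1)$. Let $K$ be the complement of coordinate discs of radius $r$ around $P$. Take $r$ so small that $\mu_F(\Sigma'\setminus K)<\delta$ and the two pairs agree on the discs of radius $2r$.

Let $l(r)$ be the length of $F|_{\partial K}$. Conformality and finite area give $\int_0 l(r)^2\,dr/r<\infty$. So $l(r)<\delta$ on a set of such radii of positive measure. By Fatou's lemma we can choose one of these radii, and a subsequence, for which the traces of $F_k-F$ on $\partial K$ are bounded in $H^2\times H^1$. These traces tend to zero in $L^2$, hence in $H^{7/4}\times H^{3/4}$. By (12), they extend to maps $\xi_k\to0$ in $C^1\cap W^{2,2}$.

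Define
$$G_k=\begin{cases}(\tilde F+\xi_k)\circ\phi_k^{-1}&\text{on }\phi_k(K),\\ f_k&\text{on }R_k,\end{cases}\qquad\Omega_k=\phi_k(\tilde\Omega\cap K).$$
For large $k$, the map $G_k$ is a weak immersion of $\Sigma$. All of $R_k$ is now in phase 0. Since $Q_t\ge Q_0$, we have $B(0,A)\le B(t,A)+C(1+|\operatorname{tr}A|)$. Cauchy–Schwarz then gives
$$\int_{R_k}B(0,A_k)\,d\mu_k\le E_{\varepsilon_k}(f_k,u_k;R_k)+C\sqrt\delta .$$
The new interface on $\partial K$ has length at most $\delta+o(1)$. Using (14), we obtain
$$\limsup E_0(G_k,\Omega_k)\le m+E_0(\tilde F,\tilde\Omega)-E_0(F,\Omega)+C\sqrt\delta .$$
The states $[G_k,\Omega_k]$ are within $C\delta+o(1)$ of $[\tilde F,\tilde\Omega]$ in the bounded Lipschitz metric. Lemma 1 and the lower semicontinuity of $\overline E^\Sigma$ give (13). ∎

### 4.3 Proof of Theorem B

In view of (1), Γ-convergence requires only the lower bound. In case (a), it is (13) with $(\tilde F,\tilde\Omega)=(F,\Omega)$.

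In case (b), let $[f_k,u_k]\to\mathbf V$ with energies tending to $m<\infty$. Since $\int_0^11_{\{u>t\}}d\omega(t)=\omega(u)$, the coarea formula and the hypothesis give
$$\int_0^1E_0(f_k,\{u_k>t\})\,d\omega(t)\le E_{\varepsilon_k}(f_k,u_k)+\int\big(r_1(u_k)H_k+r_2(u_k)\big)d\mu_k .$$
Here $r_1,r_2$ are bounded continuous functions that vanish at $0$ and $1$. The last integral tends to zero by (4).

The integrand on the left is bounded below by some $-C$. For any regular values $t_k\in[\delta,1-\delta]$, (4) gives $[f_k,\{u_k>t_k\}]\to\mathbf V$. Choosing $t_k$ with at most average energy on that interval yields
$$(\omega(1-\delta)-\omega(\delta))\,(\overline E^{\mathcal A}(\mathbf V)+C)\le m+C .$$
Letting $\delta\to0$ proves the lower bound.

The representation by bubbled surfaces follows from the first part of Proposition 2, applied to a diffuse sequence with limit energy $\overline E^\Sigma(\mathbf V)$.

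Finally, let $\mathbf V=[F_*,\Omega_*]$, where $F_*$ is an injective weak immersion of $\Sigma$. Let $(F,\Omega)$ be the representation just obtained. Both maps parametrize the same oriented rectifiable set with multiplicity one and the same phases. The shape operator is, up to sign, the approximate tangential derivative of the normal. So the two bending energies agree.

Injectivity gives $\operatorname{Len}(F_*,\Omega_*)=\mathbf M(\partial T_1)$. For the sets $K$ chosen in the proof of Proposition 2, the boundary of $F_\#[\![\Omega\cap K]\!]$ has mass at most $\operatorname{Len}(F,\Omega)+\delta$. Letting $\delta\to0$ gives $\mathbf M(\partial T_1)\le\operatorname{Len}(F,\Omega)$. Thus
$$E_0(F_*,\Omega_*)\le E_0(F,\Omega)\le\overline E^\Sigma(\mathbf V).$$
Lemma 1 gives the reverse inequality. ∎

## 5. Minimizers: Theorem C

### 5.1 Existence and convergence

A connected closed surface satisfies $\operatorname{diam}^2\le C\,\mu(\Sigma)\int H^2d\mu$ [Si, Lemma 1.1]. So states of bounded mass and bounded diffuse or relaxed energy are, after translation, supported over a fixed ball. There they are precompact, and $J$ is continuous. Translations do not change $J$, because $\int\nu\,d\mathbf V=0$. Lower semicontinuity now gives a minimizer.

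Take a recovery sequence for this minimizer, and any tolerance tending to zero that dominates its constraint error. The recovery sequence bounds the diffuse infima from above. Compactness and Theorem B give the matching lower bound and the convergence of almost minimizers. This proves part 1.

The functional $\overline E^\Sigma$ depends only on $a_j,c_j,\sigma$. For part 2 we may therefore relabel the phases and assume $a\ge a_0$. Apply Proposition 2 to a recovery sequence for a given minimizer. By (13), the resulting pair $(F,\Omega)$ minimizes $E_0$ among all pairs that agree with it near $P$ and have the same value of $J$. We use only this property below.

We work in conformal coordinates on $\Sigma'\setminus P$. The metric is $\lambda^2|dx|^2$, where $\lambda$ and $\lambda^{-1}$ are locally bounded, and $\Delta F=\lambda^2H\nu$. From now on, $a$ and $c$ denote the functions equal to $a_j$ and $c_j$ in phase $j$.

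### 5.2 The constraints

Let $\delta J(\varphi)$ be the derivative of $J$ along $(F+t\varphi,\Omega)$, for $\varphi\in C_c^\infty(\Sigma'\setminus P;\mathbb R^3)$.

Suppose first that $\delta J$ is not onto $\mathbb R^3$. Let $(k_0,k_1,k_2)\ne0$ annihilate its range. Integration by parts gives $k_jH+k_2=0$ in phase $j$. The boundary term shows that either $k_0=k_1$ or $\mathcal H^1(\partial^*\Omega)=0$.

Neither $k_0$ nor $k_1$ can vanish. If one did, then $k_2=0$ and $k_0\ne k_1$. The other phase would then be a union of components of $\Sigma'$ on which $F$ is bounded and harmonic, hence constant. This is impossible.

Thus $H$ is locally constant, and $F$ is smooth by the equation $\Delta F=H\,\partial_1F\times\partial_2F$. Area-preserving changes of $\Omega$ in a small disc leave the bending energy unchanged. So $\Omega$ is locally isoperimetric on a smooth surface, and its boundary is smooth by the classical regularity theory. This proves part 2 in this case.

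Suppose from now on that $\delta J$ is onto, and fix $x_0\notin P$. The map $\delta J$ is continuous in the local $W^{1,1}$ norm. So we can choose three variations that vanish near $x_0$ and have independent images. By the inverse function theorem, they correct small constraint errors at linear cost. Hence
$$E_0(F,\Omega)\le E_0(\tilde F,\tilde\Omega)+C\,|J([\tilde F,\tilde\Omega])-J_*|\tag{15}$$
for all changes supported in a small disc about $x_0$ whose constraint error is small. The Lagrange multiplier rule also holds. All estimates below are local near $x_0$.

### 5.3 Decay of curvature

We adapt Simon's comparison argument [Si]. Put $\Phi(r)=\int_{B_r(x)}|D^2F|^2$, which is uniformly small for small $r$. Choose $s\in(r/2,r)$, outside the exceptional null set of radii, with
$$s\int_{\partial B_s}|D^2F|^2\le C(\Phi(r)-\Phi(r/2)).$$
Let $\ell$ be the affine Taylor polynomial of $F$ at a point of $\partial B_s$. Applying (12) to $F-\ell$ after scaling gives a map $\tilde F=\ell+\xi$ on $B_s$ with the traces of $F$, and with
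$$\|D\xi\|_\infty^2+\int_{B_s}|D^2\xi|^2\le C(\Phi(r)-\Phi(r/2)).$$
For small $r$, extending $\tilde F$ by $F$ gives a weak immersion. Using $(\tilde F,\Omega\setminus B_s)$ in (15), we get
$$\int_{B_s}|\Delta F|^2\le C(\Phi(r)-\Phi(r/2))+Cr .$$
Since $F-\tilde F\in W_0^{2,2}(B_s)$, its Hessian and its Laplacian have the same $L^2$ norm. Therefore $\Phi(r/2)\le C(\Phi(r)-\Phi(r/2))+Cr$. Hole filling gives the first estimate below, for some $\beta\in(0,1)$. Comparison with $(F,\Omega\setminus B_r)$ gives the second:
$$\Phi(r)\le Cr^\beta,\qquad\mathcal H^1(\partial^*\Omega\cap B_r)\le C(r+\Phi(r)).\tag{16}$$

### 5.4 The equation for the bending moment

Put $Y=2a(H-c)\nu$, and let $\mathbf t=\lambda^{-1}DF\,\tau$ on $\partial^*\Omega$. By conformality, the term containing $D^2\varphi$ in the first variation is $\int Y\cdot\Delta\varphi\,dx$. The length contributes $\sigma\int_{\partial^*\Omega}\mathbf t\cdot\partial_\tau\varphi\,d\mathcal H^1$. The volume term has divergence form, since
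$$2\,\partial_1F\times\partial_2F=\partial_1(F\times\partial_2F)+\partial_2(\partial_1F\times F).$$
The Euler–Lagrange equation and the definition of $Y$ thus give
$$\Delta Y=\operatorname{div}\big(Z+\sigma\,\mathbf t\otimes\tau\,\mathcal H^1\llcorner\partial^*\Omega\big),\qquad\Delta F=\lambda^2\Big(\frac Y{2a}+c\nu\Big).\tag{17}$$
In each phase, $Z$ is a polynomial of degree at most two in $D^2F$, with coefficients smooth in $(F,DF)$. The discontinuous coefficient $a$ does not appear in the principal part of (17). This is why the ratio $a_1/a_0$ may be arbitrary.

Let $\mathfrak m$ be the total variation of the measure in parentheses, restricted to a small disc. By (16), $\mathfrak m(B_r)\le Cr^\beta$. Up to a harmonic function, $Y$ is bounded by a multiple of $I(x)=\int|x-y|^{-1}d\mathfrak m(y)$. Following Hedberg [Hed], split this integral at radius $r$:
$$I(x)\le C\big(r\,\mathcal M\mathfrak m(x)+r^{\beta-1}\big),$$
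where $\mathcal M$ is the maximal operator. Optimizing in $r$ gives $I\le C(\mathcal M\mathfrak m)^{(1-\beta)/(2-\beta)}$. The weak $L^1$ estimate for $\mathcal M$ then gives $Y\in L^q_{\rm loc}$ for every $q<(2-\beta)/(1-\beta)$.

By (17), $F\in W^{2,q}_{\rm loc}$, and so $\Phi(r)\le Cr^{2-4/q}$ for such $q>2$. We may thus replace $\beta$ by any positive number below $\min\{1,2\beta/(2-\beta)\}$. Finitely many repetitions reach any $\beta<1$. Hence
$$F\in W^{2,q}_{\rm loc}\quad\text{for all }q<\infty .$$

In particular, $\lambda\in C^{0,1/2}$, $\Phi(r)\le Cr^{3/2}$ and $\operatorname{Per}(\Omega;B_r)\le Cr$. Applying (15) with $F$ fixed gives
$$\operatorname{Per}(\Omega;B_r)\le\operatorname{Per}(\tilde\Omega;B_r)+Cr^{3/2}\quad\text{whenever }\Omega\triangle\tilde\Omega\Subset B_r .$$
By Tamanini's theorem [Ta], a planar set with this property has, after modification on a null set, an embedded $C^{1,\alpha}$ boundary for some $\alpha\in(0,1)$. Write $\gamma=\partial\Omega$.

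### 5.5 Smoothness

Let $PC^{m,\alpha}$ denote the functions that are $C^{m,\alpha}$ up to $\gamma$ from each side. Let $n$ now be the unit normal of $\gamma$, and let $[\,\cdot\,]$ denote the jump in that direction. If $\gamma\in C^{m+1,\alpha}$ with $m\ge0$, the following hold locally.

- **(P1)** If $\Delta U=\operatorname{div}Z$ with $Z\in PC^{m,\alpha}$, then $U$ is continuous and belongs to $PC^{m+1,\alpha}$.
- **(P2)** If $\Delta U=\operatorname{div}(\vartheta\tau\,\mathcal H^1\llcorner\gamma)$ with $\vartheta\in C^{m,\alpha}(\gamma)$, then $U$ is continuous and belongs to $PC^{m,\alpha}$.
- **(P3)** If $\Delta U=\vartheta\,\mathcal H^1\llcorner\gamma$ with $\vartheta$ bounded, then $\partial_nU$ has one-sided normal limits almost everywhere on $\gamma$, and $[\partial_nU]=\vartheta$.

The first two are the classical Hölder estimates for the Cauchy–Pompeiu operator and the Cauchy integral [Ve, Chapter I]. In (P2), the potential is a real multiple of $\operatorname{Re}\int_\gamma\vartheta\,d\zeta/(\zeta-z)$. It is continuous because the jump of this integral is imaginary. Statement (P3) is the jump relation for single layer potentials.

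We know that $Z\in L^q$ for all $q<\infty$ and that $\mathbf t\in C^{0,\alpha}$. By (17), the $L^q$ theory and (P2), $Y$ is continuous and belongs to $PC^{0,\alpha}$. Since $\nu$ is continuous, this proves (3).

It follows that $\Delta F\in PC^{0,\alpha}$. Applying (P1) to $\partial_iF$ gives
$$F\in C^{1,1}\cap PC^{2,\alpha}.$$

The bending density is now bounded, and $\lambda$ is Lipschitz. Write $\gamma$ as the graph of a function $\psi$, and vary $\psi$ by $t\eta$ in (15). This gives
$$\Big|\int\frac{\lambda\,\psi'\eta'}{\sqrt{1+\psi'^2}}\Big|\le C\int|\eta| .$$
So $\lambda\psi'/\sqrt{1+\psi'^2}$ is Lipschitz. Hence $\gamma\in C^{1,1}$, and $\mathbf t$ is Lipschitz.

The line term in (17) therefore equals $\sigma\,\partial_s\mathbf t\,\mathcal H^1\llcorner\gamma$, where $s$ is arclength. By (P1) and (P3),
$$[\partial_nY]=[Z]n+\sigma\,\partial_s\mathbf t\quad\text{almost everywhere on }\gamma .$$
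Take the scalar product with $\partial_nF$. Differentiating the identities $Y\cdot\partial_iF=0$ on each side gives $[\partial_nY]\cdot\partial_nF=-Y\cdot[D^2F(n,n)]$. If $\partial_s\tau=k_\gamma n$, conformality gives
$$\partial_s\mathbf t\cdot\partial_nF=\lambda k_\gamma+\lambda^{-1}D^2F(\tau,\tau)\cdot\partial_nF .$$
Consequently
$$\sigma\lambda k_\gamma=-Y\cdot[D^2F(n,n)]-[Z]n\cdot\partial_nF-\sigma\lambda^{-1}D^2F(\tau,\tau)\cdot\partial_nF.\tag{18}$$
The right side is a smooth function of $\tau$, $F$, $DF$ and the two traces of $D^2F$.

We finish by induction. Suppose that $\gamma\in C^{m+1,\alpha}$ and $F\in PC^{m+2,\alpha}$, as we have shown for $m=0$. By (18), $\gamma\in C^{m+2,\alpha}$. Then $\mathbf t\in C^{m+1,\alpha}$ and $Z\in PC^{m,\alpha}$, so (P1) and (P2) give $Y\in PC^{m+1,\alpha}$. The second equation in (17) and (P1) give $F\in PC^{m+3,\alpha}$. The same induction applies away from $\gamma$, without the line term. This proves Theorem C. ∎

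**Corollary.** *If $\Sigma=S^2$ and a minimizer in Theorem C has $\int H^2d\mu<32\pi$, then it is an embedded $C^{1,1}$ sphere. Its phase boundary consists of finitely many disjoint smooth closed curves.*

*Proof.* By the Li–Yau inequality and the classification of isolated singularities of conformal immersions [KL, Section 3], $\Sigma'$ is connected and $F$ extends across $P$ as an injective weak immersion. Compact subsets of $\Sigma'\setminus P$ embed in $S^2$, so $\Sigma'$ is a sphere. By Lemma 1, $(F,\Omega)$ minimizes $E_0$ among all two-phase weak immersions of $S^2$ with $J=J_*$. Sections 5.2–5.5 then apply with $P=\emptyset$. ∎
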